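\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dk}{\mathcal{D}^{k}}
\DeclareMathOperator{\polylog}{polylog}

\title{Chromatic $k$-Nearest Neighbor Queries without Cuttings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A chromatic $k$-nearest neighbor query on $n$ colored points asks which
  color is most common among the $k$ points nearest to a query point. Van der
  Horst, L\"offler, and Staals showed that in the plane, linear space and
  $O(n^{5/3})$ (expected) preprocessing time suffice for a worst-case query
  time of $O(n^{5/6}\polylog n)$ in the $L_2$ metric and $O(n^{2/3+\delta})$
  in the $L_\infty$ metric. With $O(n\log n)$ space the latter bound drops to
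  $O(n^{2/3}\log^{2/3} n)$.

  We give a short proof of these bounds. Every disk can be shrunk, at the
  loss of few points, to a member of one of about $n^{2/3}$ one-parameter
  families of disks, and each such family can be preprocessed by a single
  sweep. The proof uses no cuttings, no point location, no separate structure
  for finding the $k$th nearest neighbor, and no perturbation of the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A $k$-nearest neighbor ($k$-NN) classifier labels a new item by a vote among
the $k$ known items that resemble it most. In geometric terms, we are given a
set $P$ of $n$ colored points. A \emph{chromatic $k$-NN query} specifies a
point $q$ and an integer $1\le k\le n$. Let $\rho^*$ be the $k$th smallest
distance from $q$ to a point of $P$, and let $\Dk(q)$ be the closed disk of
radius $\rho^*$ around $q$. The query asks for a \emph{mode} of $\Dk(q)$: a
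color of maximum frequency in $P\cap\Dk(q)$. (If several points are tied at
distance $\rho^*$, they all vote.) Both $k$ and the number of colors may be
large, so we cannot afford to list either the neighbors or the colors.

Van der Horst, L\"offler, and Staals~\cite{HLS} obtained linear-space
structures whose query time is sublinear for every $k$. Their main result,
stated in the two theorems that close Section~4 of~\cite{HLS}, consists of the
bounds in Table~\ref{tbl:results}. We know of no other proof of these bounds.
Our goal is to give a simpler one.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
  \toprule
  Metric & Preprocessing time & Space & Worst-case query time\\
  \midrule
  $L_2$ & $O(n^{5/3})$ expected & $O(n)$ & $O(n^{5/6}\polylog n)$\\
  $L_\infty$ & $O(n^{5/3})$ & $O(n)$ & $O(n^{2/3+\delta})$\\
  $L_\infty$ & $O(n^{5/3}\log^{2/3}n)$ & $O(n\log n)$
             & $O(n^{2/3}\log^{2/3}n)$\\
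  \bottomrule
\end{tabular}
\caption{Exact chromatic $k$-NN queries in the plane. Throughout, $\delta>0$
  is any fixed constant.}
\label{tbl:results}
\end{table}

\paragraph{Range mode queries.}
Krizanc, Morin, and Smid~\cite{KMS} observed that if the mode of a large
subset of a range is known, then only the colors of the remaining points can
beat it. Chan et al.~\cite{CDLMW} applied this to geometric ranges. They take
the subsets from a grid for boxes and from a cutting for halfspaces, and they
evaluate each candidate color by range counting.

The proof in~\cite{HLS} develops the cutting approach. It maps the points to
planes or pyramids in $\R^3$ and builds an optimal cutting~\cite{Chazelle},
with structures for point location and for recovering conflict lists. A
traversal of the cutting assigns a mode to each simplex. Further structures
find $\Dk(q)$. For $L_2$, this takes a new search procedure inside the
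polynomial partition tree of Agarwal, Matou\v{s}ek, and Sharir~\cite{AMS},
combined with symbolic perturbation.

\paragraph{Our approach.}
We keep the observation of Krizanc et al.\ and the per-color counting, and
replace the rest. Sample about $n^{1/3}$ points. Shrink a given disk about its
center until its boundary hits a sample point $a$, and then about $a$ until it
hits a second sample point $b$; see Figure~\ref{fig:shrink}. No sample point
has left the disk, so few points of $P$ have. The disks through $a$ and $b$
form a one-parameter family, and one sweep through this family tabulates the
modes we need. Sweeping once for every pair $a,b$ accounts for the $n^{5/3}$
preprocessing time. The few points that are lost serve two purposes: they
supply the candidate colors, and they determine $\rho^*$. For squares, grid
lines take the place of the sample.

Several ingredients are borrowed. Deforming a disk in two steps until it
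passes through two sites is a classical argument for Delaunay graphs and
$\varepsilon$-nets; see, e.g., Bus et al.~\cite{BGMR}, who grow the disk
instead. Approximating all disks from within by a small family of sets is in
the spirit of the combinatorial Macbeath regions of Mustafa and Ray~\cite{MR}.
Bracketing $\rho^*$ between distances to sample points appears
in~\cite[Section~3.2.1]{HLS}, with an expected time bound, and is credited
there to an anonymous reviewer. Our contribution is the reduction to
one-parameter families, together with a test of the sample that makes the
query bound hold in the worst case.

\begin{figure}[t]
\centering
\begin{tikzpicture}
  \draw[dashed] (0,0) circle (1.9);
  \draw (0,0) circle (1.5);
  \draw[thick,fill=black!10] (-0.45,0) circle (1.05);
  \foreach \x/\y in {-1.5/0, 0.225/0.804, -0.8/-0.5, 1.556/-1.09, -1.8/1.3}
    \fill (\x,\y) circle (1.7pt);
  \draw (0,0) circle (1.2pt) node[below] {$q$};
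  \node at (-1.28,0) {$a$};   \node at (0.42,0.98) {$b$};
  \node at (-0.6,0.5) {$D'$}; \node at (1.1,0) {$D$};
  \node at (1.75,1.35) {$U$};
  \begin{scope}[xshift=5.5cm,scale=1.4]
    \begin{scope}
      \clip (-0.5,0) circle (0.943);
      \fill[black!20] (0.7,0) circle (1.063);
    \end{scope}
    \draw (-0.5,0) circle (0.943);
    \draw (0.7,0) circle (1.063);
    \draw[thick] (0.1,0) circle (0.806);
    \fill (0,0.8) circle (1.2pt);  \node at (-0.03,1.03) {$b$};
    \fill (0,-0.8) circle (1.2pt); \node at (-0.03,-1.02) {$a$};
    \node at (0.04,0) {$K$};  \node at (0.68,0) {$D'$};
    \node at (-1.08,0) {$D_u$}; \node at (1.33,0) {$D_v$};
  \end{scope}
\end{tikzpicture}
\caption{(left) Shrinking $D$ to a disk $D'$ through two sample points.
  (right) The disks through $a$ and $b$, and a region $K\subseteq D'$ whose
  mode is stored.}
\label{fig:shrink}
\end{figure}

\paragraph{Results and organization.}
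Section~\ref{sec:pencil} handles a single one-parameter family, and
Section~\ref{sec:shrink} shows how to shrink a disk into one of few such
families. Section~\ref{sec:query} combines the two and proves all bounds in
Table~\ref{tbl:results}, as well as the bound of~\cite{HLS} for points on a
line. As in~\cite{HLS}, we work on a pointer machine with real arithmetic. We
do not assume general position.

\paragraph{Notation and tools.}
We write $D(q,\rho)$ and $D^\circ(q,\rho)$ for the closed and the open disk of
radius $\rho\ge0$ around $q$ in the metric at hand. Disks are closed unless
stated otherwise. For a region $X$, let $\#X=|P\cap X|$. If $\#X=0$, every
color is a mode of $X$. The integer parameter $r$, with $2\le r\le n$, is
chosen in Section~\ref{sec:query}. We use the same standard range searching
structures as~\cite{HLS}, but only as black boxes.

\begin{fact}
\label{fact:range}
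Any $n$ points in the plane can be stored so that the points in a query range
can be counted in worst-case time $Q(n)$, and reported in constant additional
time per point, with the following bounds.
\begin{itemize}
\item[(a)] For ranges defined by $O(1)$ polynomial inequalities of degree
  $O(1)$: space $O(n)$, expected preprocessing time $O(n^{1+\delta})$, and
  $Q(n)=O(n^{1/2}\polylog n)$~\cite[Theorem~1.4]{AMS}.
\item[(b)] For axis-parallel rectangles: space $O(n)$, preprocessing time
  $O(n\log n)$, and $Q(n)=O(n^\delta)$~\cite{BM}.
\item[(c)] For axis-parallel rectangles: space and preprocessing time
  $O(n\log n)$, and $Q(n)=O(\log n)$~\cite{Willard}.
\end{itemize}
\end{fact}

The structures in (b) and (c) are range trees, which count by subtracting
ranks in their sorted lists. Each side of a query rectangle may be open or
closed.

\section{The one-parameter problem}
\label{sec:pencil}

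A family of disks $(D_t)_{t\in\R}$ is a \emph{pencil} if, for every $p\in P$,
the set $J_p=\{t: p\in D_t\}$ is a closed interval, possibly empty or
unbounded. The finite endpoints of these intervals, counted with multiplicity,
are the \emph{events} of the pencil. There are at most $2n$ of them.

\begin{lemma}
\label{lem:pencil}
Given the intervals $J_p$ of a pencil and its events in sorted order, we can
build in $O(n)$ time a table of size $O(r)$ with the following property. For
any $t\in\R$, a scan of the table yields a region $K$, which is an
intersection of two disks, together with a mode of $K$, such that
\[
  P\cap K\subseteq D_t \qquad\text{and}\qquad \#(D_t\setminus K)\le n/r .
\]
\end{lemma}

\begin{proof}
Take the first event, the last event, and every $\lceil n/r\rceil$th event as
breakpoints. They divide $\R$ into $O(r)$ \emph{pieces}, namely the
breakpoints themselves and the open intervals that remain. An open piece
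contains at most $n/r$ events.

The \emph{core} of a piece $\tau$ is the set of points $p\in P$ with
$\tau\subseteq J_p$. For $t\in\tau$, the core lies in $D_t$. If
$p\in P\cap D_t$ is not in the core, then $J_p$ meets $\tau$ without
containing it, so $\tau$ is open and contains an endpoint of $J_p$. Hence
there are at most $n/r$ such points. If $\tau$ is bounded, with endpoints
$u\le v$, its core is $P\cap K$ for $K=D_u\cap D_v$, because each $J_p$ is a
closed interval. An unbounded piece contains no event, so the same holds with
any $u=v\in\tau$. The table lists each piece with its region $K$ and a mode of
its core.

To compute the modes, we visit the pieces from left to right and maintain the
core. Each point belongs to the cores of a run of consecutive pieces, and one
pass over the events finds the ends of all runs. So there are at most $2n$
insertions and deletions. As in~\cite[Section~4.3]{HLS}, we keep a doubly
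linked list of buckets $0,\dots,n$, where bucket $f$ is a doubly linked list
of the colors of current frequency $f$, and a pointer to the highest nonempty
bucket. An update moves one color to a neighboring bucket and moves the
pointer by at most one step, so it takes $O(1)$ time.
\end{proof}

\section{Shrinking a disk into a pencil}
\label{sec:shrink}

For each metric we choose $O(r)$ \emph{markers}, which are lines or points,
and $O(r^2)$ pencils, each defined by two markers. A \emph{gap} is a pair of
concentric disks $D=D(q,\rho)$ and $U=D^\circ(q,\rho')$, with $\rho<\rho'$,
such that every marker that meets $U$ also meets $D$. We say that the markers
and pencils have \emph{loss} $m$ if, for every gap $(D,U)$, we can compute in
$O(r)$ time a set $D'$ with
\[
  D'\subseteq D \qquad\text{and}\qquad \#(U\setminus D')\le m
\]
that is either empty or a disk of one of the pencils. In the latter case $D'$
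is given by its pencil and its parameter $t$.

\subsection{The $L_\infty$ metric case}

\begin{lemma}
\label{lem:squares}
In the $L_\infty$ metric there are $O(r)$ markers and $O(r^2)$ pencils with
loss $4n/r$. Once $P$ is sorted by both coordinates, the markers can be found
in $O(n)$ time, and so can the intervals and sorted events of each pencil.
\end{lemma}

\begin{proof}
The markers are the vertical lines through every $\lceil n/r\rceil$th point in
$x$-order and the horizontal lines through every $\lceil n/r\rceil$th point in
$y$-order. An open vertical or horizontal strip that contains no marker holds
at most $n/r$ points of $P$.

Two vertical markers $x=u$ and $x=u+w$, with $w\ge0$, define the pencil of
squares $D_t=[u,u+w]\times[t,t+w]$ that slide between them. We have
$J_p=[p_y-w,p_y]$ if $u\le p_x\le u+w$, and $J_p=\emptyset$ otherwise. So we
obtain the sorted events by merging two sorted lists. Pairs of horizontal
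markers define pencils symmetrically.

Let $(D,U)$ be a gap. If $D$ misses all vertical markers or all horizontal
markers, then so does $U$. In that case $\#U\le n/r$ and we take
$D'=\emptyset$. Otherwise, let $A\subseteq D$ be the (possibly degenerate)
rectangle bounded by the leftmost, rightmost, lowest, and highest markers that
meet $D$. Four open strips that contain no marker cover $U\setminus A$, so
$\#(U\setminus A)\le 4n/r$. By symmetry, assume that $A$ is at least as wide
as it is tall. Its width is at most the side length of $D$, so we can extend
$A$ vertically to a square $D'\subseteq D$. This square belongs to the pencil
of the left and right markers of $A$.
\end{proof}

\subsection{The $L_2$ metric case}

Here the markers are sample points. We use two textbook results.

\begin{fact}[$\varepsilon$-net theorem~\cite{HW}; see {\cite[Chapter~10]{Mat}}]
\label{fact:net}
For any family of planar sets defined by $O(1)$ polynomial inequalities of
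degree $O(1)$, there is a constant $C$ for which the following holds. With
probability at least $1/2$, a sample of $r$ independent uniform points of $P$
meets every set $X$ of the family with $\#X>C(n/r)\log r$.
\end{fact}

\begin{fact}[\cite{EOS,ESS}]
\label{fact:arr}
The arrangement of any $r$ planes in $\R^3$, with its incidence graph, has
size $O(r^3)$ and can be constructed in $O(r^3)$ time.
\end{fact}

By Fact~\ref{fact:net} alone, a random sample is likely to have the property
in the next lemma. The only purpose of the proof, and the only use of
Fact~\ref{fact:arr}, is to \emph{test} the sample, so that the property is
guaranteed.

\begin{lemma}
\label{lem:net}
Given the structure of Fact~\ref{fact:range}(a) on $P$, we can compute in
$O(nr+r^3Q(n))$ expected time a set $R$ of at most $r+3$ points with the
following property. If a disk $D'$ lies in an open disk $U$, and
$U\setminus D'$ contains no point of $R$, then
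$\#(U\setminus D')=O((n/r)\log r)$.
\end{lemma}

\begin{proof}
For $p\in\R^2$, consider the linear function
$h_p(z)=z_1p_x+z_2p_y+z_3-z_4|p|^2$ on $\R^4$. We represent the open or closed
disk with center $q$ and radius $\rho$ by $z=(2q_x,2q_y,\rho^2-|q|^2,1)$, so
that $h_p(z)=\rho^2-|p-q|^2$. For $g,s\in\R^4$ let
\[
  X(g,s)=\{p\in\R^2 : h_p(g)\ne0 \text{ and } h_p(g)\,h_p(s)\le0\},
\]
and let $m_0=C(n/r)\log r$ be the threshold of Fact~\ref{fact:net} for these
sets.

\emph{The test.} Let $R$ consist of $r$ random points of $P$ and any three
non-collinear points of the plane. In the three-dimensional space $z_4=1$,
construct the arrangement of the planes $h_p=0$, for $p\in R$. By a cell we
mean a closed three-dimensional cell. The three extra planes have independent
normals, so no cell contains a line. Hence each point of a cell $\sigma$ is a
nonnegative combination of the \emph{generators} of $\sigma$: its vertices and
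the direction vectors of its unbounded edges. By Carath\'eodory's theorem in
$\R^4$, four generators suffice for each point. Let $s_\sigma$ be the sum of
all generators of $\sigma$. We accept $R$ if
\[
  \#X(g,s_\sigma)\le m_0
  \qquad\text{for every cell $\sigma$ and every generator $g$ of $\sigma$,}
\]
and otherwise we draw a new sample.

Every generator of $\sigma$ comes from an edge of a facet of $\sigma$, and a
facet bounds two cells. So there are $O(r^3)$ pairs $(\sigma,g)$, and a trial
takes $O(nr+r^3Q(n))$ time. For $p\in R$, the nonzero values of $h_p$ on the
generators of $\sigma$ all have the same sign, which is then also the sign of
$h_p(s_\sigma)$. Thus the tested sets contain no point of $R$, and by
Fact~\ref{fact:net} a trial succeeds with probability at least $1/2$.

\emph{An accepted set has the property.} Let $z$ and $z'$ represent $U$ and
$D'$. A point $p$ lies in $U\setminus D'$ if and only if $h_p(z)>0>h_p(z')$.
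No point of $R$ satisfies this, and no point at all satisfies
$h_p(z)<0<h_p(z')$, because $D'\subseteq U$. So no plane of the arrangement
strictly separates $z$ from $z'$, and any cell $\sigma$ that contains their
midpoint contains both. Write each of them as a nonnegative combination of at
most four generators of $\sigma$. For every $p\in U\setminus D'$, one of these
at most eight generators has $h_p>0$ and another has $h_p<0$. Whatever the
value of $h_p(s_\sigma)$, we have $p\in X(g,s_\sigma)$ for one of these two
generators $g$. Hence $\#(U\setminus D')\le 8m_0$.
\end{proof}

\begin{lemma}
\label{lem:disks}
In the $L_2$ metric, with the set $R$ of Lemma~\ref{lem:net} as markers, there
are $O(r^2)$ pencils with loss $O((n/r)\log r)$. The intervals and sorted
events of each pencil can be computed in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
For distinct markers $a$ and $b$, let the point $o_t$ move along their
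bisector at constant speed, and let $D_t$ be the disk with center $o_t$ that
has $a$ and $b$ on its boundary. We have $p\in D_t$ if and only if
$|p|^2-|a|^2\le 2\langle p-a,o_t\rangle$. This condition is linear in $t$, so
$(D_t)$ is a pencil and each $J_p$ can be found in $O(1)$ time.

Let $(D,U)$ be a gap with center $q$. Suppose first that $D$ contains at most
one marker. Apply Lemma~\ref{lem:net} to $U$ and the disk of radius zero at
that marker, or at $q$ if there is none. This gives $\#U=O((n/r)\log r)$, and
we take $D'=\emptyset$.

Otherwise, let $a$ be a marker in $D$ farthest from $q$. Scale the disk
$D(q,|a-q|)\subseteq D$ about the point $a$ by a factor $\lambda\in(0,1]$. By
convexity the result lies in $D$. A marker $b\ne a$ in $D$ lies in the scaled
disk if and only if
\[
  \lambda\ \ge\ \lambda_b=\frac{|b-a|^2}{2\langle b-a,\,q-a\rangle}\in(0,1],
\]
with equality when $b$ is on the boundary. Let $D'$ be the scaled disk for
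$\lambda=\max_b\lambda_b$. It has two markers on its boundary, so it belongs
to one of the pencils. It contains all markers in $D$, and hence all markers
in $U$. Lemma~\ref{lem:net} now gives $\#(U\setminus D')=O((n/r)\log r)$.
\end{proof}

\section{Chromatic $k$-NN queries}
\label{sec:query}

Suppose that we have $O(r)$ markers and $M$ pencils with loss $m$. From here
on, the construction is the same for both metrics.

\paragraph{The data structure.}
We store the markers, the bounding box of $P$, and a list of the $M$ tables of
Lemma~\ref{lem:pencil}. We also build one range searching structure on $P$ and
one on each color class. The color classes are disjoint, so all these
structures together obey the space and preprocessing bounds of
Fact~\ref{fact:range}. The tables add $O(Mr)$ space.

\paragraph{Answering a query.}
Given $q$ and $k$, we proceed in four steps.
\begin{enumerate}
\item \emph{Find a gap.} Consider the distances from $q$ to the markers, the
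  radius $0$, and one radius that exceeds the distance from $q$ to every
  corner of the bounding box. We have $\rho\le\rho^*$ if and only if
  $\#D^\circ(q,\rho)<k$. So, with one counting query for each of these $O(r)$
  radii, we find the two consecutive ones with $\rho^-\le\rho^*<\rho^+$. The
  disks $D=D(q,\rho^-)$ and $U=D^\circ(q,\rho^+)$ form a gap.

\item \emph{Shrink and look up.} Compute the set $D'$ for this gap. Find its
  pencil by scanning the list, and read from the table a region $K$ and a mode
  $c_K$ of $K$. If $D'$ is empty, let $K=\emptyset$ and let $c_K$ be any
  color. In both cases
  \[
    P\cap K\subseteq D\subseteq\Dk(q)\subseteq U
    \qquad\text{and}\qquad \#(U\setminus K)\le m+n/r .
  \]

\item \emph{Find the radius.} Count $\#K$ and $\#D$, and report the set
  $E=P\cap(U\setminus K)$. These are valid range queries: $U\setminus K$ is
  defined by at most three quadratic inequalities for $L_2$, and it splits
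  into at most four rectangles for $L_\infty$. For $\rho^-\le\rho<\rho^+$ we
  have
  \[
    \#D(q,\rho)=\#K+|E\cap D(q,\rho)| .
  \]
  Hence $\rho^*=\rho^-$ if $\#D\ge k$. Otherwise $\rho^*$ is the $(k-\#K)$th
  smallest distance from $q$ to a point of $E$, and we find it by linear-time
  selection.

\item \emph{Find the mode.} Let $\Gamma$ consist of $c_K$ and the colors that
  occur in $E$; we discard duplicates by marking colors. For each
  $c\in\Gamma$, count the points of color $c$ in $\Dk(q)$. Return a color with
  the highest count.
\end{enumerate}

The last step is correct by the observation of Krizanc et al.~\cite{KMS}. A
color outside $\Gamma$ has the same frequency in $\Dk(q)$ as in $K$. This is
at most the frequency of $c_K$ in $K$, and therefore at most the frequency of
$c_K$ in $\Dk(q)$.

\paragraph{Analysis.}
Let $\ell=m+n/r+1$, and let $n_c$ be the number of points of color $c$. Both
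$E$ and $\Gamma$ have at most $\ell$ elements, and the worst-case query time
is
\begin{equation}
\label{eq:time}
  O\Bigl(r\,Q(n)+M+\ell+\sum_{c\in\Gamma}Q(n_c)\Bigr).
\end{equation}
It remains to choose $r$. We may assume that $n$ exceeds a suitable constant.

For $L_2$, we use Fact~\ref{fact:range}(a) with $\delta=1/2$, and
Lemmas~\ref{lem:net} and~\ref{lem:disks} with $r=\lceil n^{1/3}/\log n\rceil$.
The space is $O(n+r^3)=O(n)$. The range searching structures and the markers
take $O(n^{3/2}\polylog n)$ expected time to build, and the tables take
$O(r^2n\log n)=O(n^{5/3})$ time. We have $M=O(n^{2/3})$ and
$\ell=O(n^{2/3}\log^2n)$. By the Cauchy--Schwarz inequality,
$\sum_{c\in\Gamma}\sqrt{n_c}\le\sqrt{\ell n}=O(n^{5/6}\log n)$. So every term
of~\eqref{eq:time} is $O(n^{5/6}\polylog n)$, which proves the first theorem.

\begin{theorem}
\label{thm:L2}
Any set of $n$ colored points in the plane can be preprocessed in $O(n^{5/3})$
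expected time into a structure of size $O(n)$ that answers chromatic $k$-NN
queries in the $L_2$ metric in $O(n^{5/6}\polylog n)$ worst-case time.
\end{theorem}

For $L_\infty$, we use Lemma~\ref{lem:squares}. The tables take $O(r^3)$
space, the total preprocessing time is $O(n\log n+nr^2)$,
and~\eqref{eq:time} is $O(r^2+(r+n/r)\,Q(n))$. Taking
$r=\lceil n^{1/3}\rceil$ with Fact~\ref{fact:range}(b), or
$r=\lceil(n\log n)^{1/3}\rceil$ with Fact~\ref{fact:range}(c), proves the
second theorem.

\begin{theorem}
\label{thm:Linf}
Any set of $n$ colored points in the plane can be preprocessed
deterministically in $O(n^{5/3})$ time into a structure of size $O(n)$ that
answers chromatic $k$-NN queries in the $L_\infty$ metric in
$O(n^{2/3+\delta})$ worst-case time. With $O(n\log n)$ space and
$O(n^{5/3}\log^{2/3}n)$ preprocessing time, the query time is
$O(n^{2/3}\log^{2/3}n)$.
\end{theorem}

\paragraph{Points on a line.}
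In $\R^1$ the same algorithm is essentially that of Krizanc et
al.~\cite{KMS}. Every $\lceil n/r\rceil$th point in sorted order is a marker,
and each marker $a$ defines the pencil $D_t=[a,\max(a,t)]$, whose events are
already sorted. Given a gap $(D,U)$, let $D'$ be the convex hull of the
markers in $D$. This gives $M=O(r)$ and loss $2n/r$. Balanced search trees
provide range searching with linear space and $Q(n)=O(\log n)$. The choice
$r=\lceil n^{1/2}\rceil$ then yields the following.

\begin{theorem}
Any set of $n$ colored points on a line can be preprocessed in $O(n^{3/2})$
time into a structure of size $O(n)$ that answers chromatic $k$-NN queries in
$O(n^{1/2}\log n)$ worst-case time.
\end{theorem}

\section{Concluding Remarks}

Apart from standard range searching structures, our data structure is a list
of tables, and a query searches both the list and a table by brute force. In
particular, worst-case range finding in $O(n^{1/2}\polylog n)$ time, which
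is a result of independent interest in~\cite{HLS}, is not needed for chromatic
$k$-NN queries within the bounds of Table~\ref{tbl:results}. We have not
revisited that result, nor the approximate structures, the lower bounds, or
the extensions to other metrics and higher dimensions in~\cite{HLS}. The
argument of Lemma~\ref{lem:disks} is specific to the plane: in $\R^d$ the balls
through two points form a family with $d-1$ parameters, so for $d\ge3$ one
sweep per pair no longer suffices.

\end{document}
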